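# A Forest-Preserving Decomposition for Motion Planning with Few Sliding Moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Coordinated Sliding-Motion Planning (CSMP), robots occupy vertices of an $n$-vertex graph, and a move slides one robot along an unoccupied path of any length. The question is whether $\ell$ moves can bring designated robots to their destinations. We study the parameter $\ell$, with no bound on the number of robots.

We solve CSMP in time $2^{O(\ell\log\ell)}n^{O(1)}$ on planar graphs and on every class excluding a minor. Under the Exponential Time Hypothesis, the exponent is optimal up to the logarithm. The algorithm remains fixed-parameter when clique minors have order $n^{o(1)}$. In contrast, CSMP is W[1]-hard on every subgraph-closed class in which clique minors of polynomial order can be constructed. It is also W[1]-hard on full grids if every move must be straight.

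We also give a fixed-parameter algorithm for the continuous problem. Whether $\ell$ slides suffice to reconfigure congruent disks in the plane, labeled or unlabeled, can be decided in time $2^{\ell^{O(1)}}$ times a polynomial. Both algorithms rest on a version of Baker's technique that never deletes an edge of a prescribed spanning forest.

**Keywords:** coordinated motion planning, parameterized complexity, graph minors, disk reconfiguration

## 1 Introduction

In coordinated motion planning, robots share a workspace, and some of them must reach prescribed destinations without collisions. In the *sliding* model the robots move one at a time, and one move may follow any unobstructed route. The cost of a schedule, called its *makespan*, is its number of moves. The model was studied on graphs by Călinescu, Dumitrescu and Pach [4], and for disks in the plane by Bereg, Dumitrescu and Pach [2]. Minimizing the makespan is NP-hard in both settings [4, 10]. When a short plan is sought in a crowded workspace, the natural parameter is the makespan $\ell$.

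Eiben, Ganian, Kanj and Ramanujan [13] proved that the graph problem, CSMP, is fixed-parameter tractable (FPT) in the number of robots. For the parameter $\ell$, they proved tractability when the graph is planar and only one robot has a destination. They asked about this parameter on general graphs, on planar graphs with many destinations, and on grids with straight moves. The difficulty is that a short schedule is not local. One move can cross the whole workspace, and one parked robot can block a route whose ends are far away.

**Contributions and Techniques.** We locate the limit of tractability for the parameter $\ell$ on graphs, give a nearly optimal algorithm for classes excluding a minor, and extend the method to the continuous problem.

**Graphs.** We solve CSMP on $K_h$-minor-free graphs in time
$$(h\ell)^{O(\ell\cdot\min\{\ell,\;h^2\log h\})}\cdot n^{O(1)}$$
(Theorem 10). This is $2^{O(\ell\log\ell)}n^{O(1)}$ for fixed $h$, and it is fixed-parameter in $\ell$ even for $h=n^{o(1)}$.

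The moves of a solution can be rerouted along a depth-first-search forest of the free vertices, apart from a few edges. Baker's technique [1] and its extension to excluded minors [8] protect a few edges while reducing the treewidth, but they would cut the long paths of the forest. We show that the entire forest can be protected as well, at the price of polylogarithmic treedepth (Theorem 5). The proof is elementary and uses no graph structure theorem.

**Disks.** We solve the sliding problem for congruent disks in time $2^{\ell^{O(1)}}|I|^{O(1)}$, where $|I|$ is the input size (Theorem 14). The algorithm is exact: disks may touch, and they may be parked at arbitrary real points. To our knowledge, no fixed-parameter algorithm was known for this problem. We enclose the endpoints of the moves in small boxes, analyze each box by real algebra, and use the graph machinery to choose the boxes.

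**Lower bounds.** CSMP is W[1]-hard on every subgraph-closed class in which a graph with a $K_t$-minor can be constructed in time $t^{O(1)}$ (Theorem 17). Examples are subcubic graphs and subgraphs of grids with two floors. Thus, unless FPT = W[1], a class closed under topological minors is tractable exactly when it excludes a minor. With straight moves, CSMP is W[1]-hard already on full grids (Theorem 19). Of the questions in [13], only the case of straight moves with a single destination remains open.

**Related Work.** Cooper, Maaz, Mouawad and Nishimura [5] proved W[1]-hardness in $\ell$ on general graphs, under the name Labelled Undirected Token Moving. They also proved tractability for unlabeled tokens. If each move uses a single edge, the problem is FPT in the number of moves on graphs of bounded local treewidth [7], and hence on subcubic graphs. Kanj and Parsa [15] gave geometric algorithms parameterized by the number of robots. Geft [14] proved NP-hardness of several related problems on trees.

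The closest methods come from logic. Buffière et al. [3] characterized classes excluding a minor by the monadic dependence of their expansions by spanning-tree orders. Dreier, Mählmann and Toruńczyk [9] proved that first-order model checking is FPT on monadically dependent graph classes. Mählmann et al. [18] developed a logic for minor-free classes, using forest-ordered graphs, with applications to reconfiguration. In view of this work, we do not claim novelty for the bare fixed-parameter tractability of CSMP on a class excluding a fixed minor. Our contributions on graphs are the decomposition, the running time, the range $h=n^{o(1)}$, and the lower bounds.

We borrow several ideas. Representing a schedule by a small topological minor is due to [13]. Lemma 3 is the separator argument of Plotkin, Rao and Smith [20] with weights; weighted separators and their relation to covers were studied by Dvořák [11, 12]. Our treatment of vertex deletions in a depth-first-search tree follows Kosinas [16]. The dynamic program is of the kind used for subgraph isomorphism in [19].

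## 2 Terminology and Problem Definition

**Graphs.** Graphs are simple, logarithms are binary, and $[m]=\{1,\dots,m\}$. In a rooted forest, every vertex is its own ancestor. Two vertices are *comparable* if one is an ancestor of the other.

An *elimination forest* of $G$ is a rooted forest on $V(G)$ in which the ends of every edge of $G$ are comparable. Its *depth* is the largest number of vertices on a root-to-leaf path. Every connected subgraph of $G$ contains a vertex that is an ancestor, in this forest, of all vertices of the subgraph. Throughout, $h\ge2$.

**Proposition 1** ([17, 22])**.** *A $K_h$-minor-free graph with $t$ vertices has at most $\delta_h t$ edges, where $\delta_h=O(h\sqrt{\log h})$.*

**Parameterized Complexity.** We refer to [6] for FPT, W[1], and the Exponential Time Hypothesis (ETH).

**Real Algebra.** We use the following decision procedure.

**Proposition 2** ([21])**.** *Consider sentences over the reals with a fixed number of quantifier blocks and polynomials of fixed degree. A sentence with $v$ symbols, counting each coefficient as one symbol, and with $b$-bit rational coefficients can be decided in time $2^{v^{O(1)}}b^{O(1)}$.*

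**Problem Formalizations.** An instance of CSMP consists of a graph $G$, robots on distinct starting vertices, distinct destinations for some of the robots, and an integer $\ell$. A *move* takes one robot along a path containing no other robot. A *solution* is a sequence of at most $\ell$ moves after which every robot with a destination occupies it.

An instance of Disk Sliding consists of $k$ open disks of diameter 1, with rational centers at pairwise distance at least 1, and an integer $\ell$. A move takes one center along a continuous curve that stays at distance at least 1 from all other centers. In the *labeled* variant, some or all of the disks have individual rational destinations. In the *unlabeled* variant, $k$ rational destinations must be occupied in any order.

Starting positions and destinations are *terminals*. A robot is *misplaced* if it has an individual destination different from its start. A *stop* of a solution is a position at which a move starts or ends. A solution has at most $2\ell$ stops.

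## 3 An FPT Algorithm for CSMP Parameterized by the Makespan

The algorithm has three steps.

1. We cover the graph by subgraphs of small treedepth that all contain a given forest.
2. We use this cover to compute a small family of candidates for the tuple of stops.
3. We try all schedules on each candidate.

### 3.1 Covers that Preserve a Forest

For vertex weights $w$, we write $w(X)$ for the total weight of a vertex set or graph $X$.

**Lemma 3.** *Let $\Gamma$ be a $K_h$-minor-free graph with positive integer vertex weights of total at most $W$. Let $0<\varepsilon\le1$ and $L=2\log_{1+\varepsilon}W+2$. In polynomial time we can find $A,B\subseteq V(\Gamma)$ such that $w(A)\le\varepsilon w(\Gamma)$, $|B|\le h^2L$, and every component of $\Gamma-(A\cup B)$ has weight at most $w(\Gamma)/2$.*

*Proof.* We maintain $A$ and a family $\mathcal B$ of disjoint, pairwise adjacent, connected sets with at most $hL$ vertices each. Both are initially empty, and $B=\bigcup\mathcal B$. Since $\Gamma$ has no $K_h$-minor, we always have $|\mathcal B|<h$.

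Suppose that $\Gamma-(A\cup B)$ has a component $C$ of weight greater than $w(\Gamma)/2$. Discard from $\mathcal B$ the sets with no neighbor in $C$; then $C$ is still a component. Let $D_0,\dots,D_m$ be the breadth-first layers of $C$ from any vertex. If some $0<i<m$ satisfies
$$w(D_i)\le\varepsilon\min\{w(D_{<i}),\,w(D_{>i})\},$$
add $D_i$ to $A$.

Otherwise, every $0<i<m$ satisfies $w(D_{\le i})>(1+\varepsilon)w(D_{<i})$ or $w(D_{\ge i})>(1+\varepsilon)w(D_{>i})$. Each alternative holds for at most $\log_{1+\varepsilon}W$ indices, so there are at most $L$ layers. Take the root together with a shortest path in $C$ from the root to a neighbor of each member of $\mathcal B$. Add this set to $\mathcal B$.

In both cases, the next component of weight greater than $w(\Gamma)/2$, if there is one, is a proper subset of $C$. Hence the process ends after at most $|V(\Gamma)|$ rounds. When $D_i$ is added to $A$, one of $D_{<i}$ and $D_{>i}$ is disjoint from all later sets $C$, and we charge $w(D_i)$ to that side. No vertex is charged twice, so $w(A)\le\varepsilon w(\Gamma)$. ∎

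For a spanning forest $F$ of $G$ and $A\subseteq V(G)$, let $G_A=F\cup(G-A)$. We say that the vertices of $A$ are *muted*: they keep only their forest edges.

**Lemma 4.** *Let $G$ be $K_h$-minor-free, with a spanning forest $F$ and positive integer vertex weights of total $W\ge2$. For $0<\eta\le1$, we can find in polynomial time a set $A$ with $w(A)\le\eta W$ and an elimination forest of $G_A$ of depth $O(h^2\eta^{-2}\log^4W)$.*

*Proof.* Put $\lambda=\lfloor\log W\rfloor+1$ and $\varepsilon=\eta/(2\lambda)$. Take $L$ from Lemma 3 and put $K=\lceil h^2L/\varepsilon\rceil$. We process nonempty sets $C$ recursively, starting with $V(G)$.

First find $X\subseteq C$ with $|X|\le K$ such that every component of $F[C]-X$ weighs at most $w(C)/K$. To do so, root $F[C]$. Repeatedly choose a deepest vertex whose remaining subtree weighs more than $w(C)/K$, put it in $X$, and set that subtree aside.

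In $G[C]-X$, contract each component of $F[C]-X$ to a node of the same total weight. Apply Lemma 3 to the resulting minor $\Gamma$, obtaining $A'$ and $B'$. Mute all vertices represented by nodes of $A'\cup B'$. Their weight is at most
$$\varepsilon w(C)+h^2L\cdot w(C)/K\le2\varepsilon w(C).$$

Recurse on the vertex set of each component of $\Gamma-(A'\cup B')$, and separately on the vertex set of each node of $A'\cup B'$. These sets partition $C\setminus X$, and each weighs at most $w(C)/2$. No forest edge joins two of them, and every other edge joining two of them has a muted end. We may therefore arrange $X$ as a path and attach their elimination forests below it. If $X$ is empty, we take the union of these forests.

There are at most $\lambda$ levels of recursion, and the sets at one level are disjoint. The muted weight is thus at most $2\varepsilon\lambda W=\eta W$. The depth is at most $\lambda K=O(h^2\eta^{-2}\lambda^4)$. ∎

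**Theorem 5.** *Let $G$ be a $K_h$-minor-free graph with $n\ge2$ vertices, let $F$ be a spanning forest of $G$, and let $q\ge1$. In time polynomial in $n$ and $q$, we can compute $O(q\log n)$ subgraphs $G_i$, each with an elimination forest of depth $O(h^2q^2\log^4n)$, such that:*

- *every $G_i$ contains $F$; and*
- *for every set $S$ of at most $q$ vertices, some $G_i$ contains $G[S]$.*

*Proof.* Put $\eta=1/(4q)$ and $R=2q(\lceil\log n\rceil+1)$. Start with unit weights. In each of $R$ rounds, apply Lemma 4, output $G_A$, and double the weights in $A$.

The total weight never exceeds
$$n(1+\eta)^R\le n2^{2\eta R}\le4n^2,$$
which gives the depth bound. A vertex muted in $c$ rounds has final weight $2^c$, so $c\le\log n+R/(2q)<R/q$. Hence some round mutes no vertex of $S$. ∎

### 3.2 Computing Representative Placements

Let $T$ be a rooted spanning tree of a graph $G$. A *system of size $s$* has at most $s$ variables, each with a list of allowed vertices, and at most $s$ constraints. Each constraint has one of three forms: "$x$ is adjacent to $y$ in $G$", "$x$ is the parent of $y$ in $T$", or "$x$ is an ancestor of $y$ in $T$". A *realization* is an injective assignment of vertices that respects the lists and the constraints.

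**Lemma 6.** *If $G$ is $K_h$-minor-free, then in time $(hs)^{O(s)}n^{O(1)}$ we can find a realization of a system of size $s$ or decide that none exists.*

*Proof.* Apply Theorem 5 with $F=T$ and $q=s$. For each $G_i$, with elimination forest $Y$ of depth $d$, modify the system as follows. Replace each ancestor constraint on $(x,y)$ by ancestor constraints on $(x,m)$ and $(m,y)$. Here $m$ is a new variable with an unrestricted list, and it is exempt from injectivity. Then require, for every constraint, that its two values be comparable in $Y$.

A realization of a modified system restricts to one of the original system. Conversely, take an original realization with value set $S$, and choose $G_i\supseteq G[S]$. Adjacent values are comparable in $Y$. For an ancestor constraint, the $T$-path between its values is connected in $G_i$. This path contains a $Y$-ancestor of both its ends, which is a valid value for $m$.

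It remains to solve a modified system, which has at most $2s$ variables. For a set $X$ of variables, let $N(X)$ contain the variables outside $X$ that share a constraint with $X$. A *state* at a vertex $v$ consists of $X$ and an assignment of proper $Y$-ancestors of $v$ to $N(X)$. The state is *true* if $X$ can be assigned values in the $Y$-subtree of $v$, injectively on original variables, so that all lists and constraints involving $X$ are respected.

To evaluate a state, try each subset of $X$ containing at most one original variable as the set assigned to $v$. Check its lists and the constraints whose values are now known. The remaining variables must be distributed among the children of $v$, with no constraint between variables sent to different children. Process the children one at a time, recording which subsets can be accommodated so far. Combine the roots of $Y$ in the same way.

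There are at most $(d+2)^{2s}$ states per vertex, and each needs $2^{O(s)}$ operations per child. Since $d=O(h^2s^2\log^4n)$ and $(\ln n)^t\le t!\,n$ for every integer $t\geq 0$, the time bound follows. ∎

**Definition 7.** Fix a graph $G$, a set $U\subseteq V(G)$, and lists $\Lambda_1,\dots,\Lambda_p\subseteq V(G)$. A *placement* is a tuple $z=(z_1,\dots,z_p)$ of distinct vertices with $z_i\in\Lambda_i$. Two entries are *linked* if they are joined by a path whose internal vertices lie in $U\setminus\{z_1,\dots,z_p\}$. A placement $z'$ *dominates* $z$ if every pair of indices adjacent in $z$ is adjacent in $z'$, and every pair linked in $z$ is linked in $z'$.

Let $F$ be a depth-first-search forest of $G[U]$. The next lemma shows that a few edges, together with $F$, certify all links of a placement.

**Lemma 8.** *Let $G$ be $K_h$-minor-free, and let $z$ be a placement with entry set $Z$. There is a set $E^*$ of $O(p\min\{p,\delta_h^2\})$ edges of $G[U\cup Z]$ that contains $E(G[Z])$ and has the following property. Every linked pair is joined by a walk with interior in $U\setminus Z$ that consists of edges of $E^*$ and paths of $F-Z$ between ends of such edges.*

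*Proof.* Call a component of $F-Z$ *inner* if it contains the parent of a vertex of $Z$, and *outer* otherwise. There are at most $p$ inner components. An outer component contains all descendants of its vertices. Every edge of $G[U]$ joins vertices comparable in $F$, so distinct outer components are nonadjacent.

Obtain $\Gamma$ from $G[U\cup Z]$ by contracting every component of $F-Z$. Its *core nodes* are the vertices of $Z$ and the inner components; there are at most $2p$ of them. Keep all edges between core nodes. Of the other edges, keep an inclusion-minimal set such that any two core nodes with a common outer neighbor still have one. By minimality, $O(p^2)$ edges are kept.

Also by minimality, each outer node incident to a kept edge is the only remaining common outer neighbor of some pair of core nodes. These pairs are distinct and form the edges of a minor on the core nodes. By Proposition 1, there are at most $2\delta_hp$ such outer nodes. Hence at most $\delta_h(2p+2\delta_hp)$ edges are kept.

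Let $E^*$ contain one edge of $G$ for each kept edge. A linked pair is joined in $\Gamma$ by a path with no internal node in $Z$. Each outer node of this path lies between two core nodes, so it can be replaced by their remaining common neighbor. Expanding the contracted nodes gives the required walk. ∎

**Lemma 9.** *Let $G$ be $K_h$-minor-free. In time $(hp)^{O(p\min\{p,\,h^2\log h\})}n^{O(1)}$, we can compute a family of placements such that every placement is dominated by a member of the family.*

*Proof.* Add a vertex $\rho$ adjacent to the roots of $F$ and to all vertices outside $U$. The new graph is $K_{h+1}$-minor-free. The new edges and $F$ form a spanning tree $T$ rooted at $\rho$, in which every vertex that has both a parent and a child lies in $U$.

Let $s=O(p\min\{p,\delta_h^2\})$ with a sufficiently large constant. Enumerate the $s^{O(s)}$ systems of size $s$ whose first $p$ variables have lists $\Lambda_1,\dots,\Lambda_p$ and whose other variables have list $U$ or $\{\rho\}$. Apply Lemma 6 to each system. Whenever a realization is found, output its first $p$ values.

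Fix a placement $z$. It suffices to describe a realizable system of this form in which every realization dominates $z$.

Take $E^*$ from Lemma 8, and let $T'$ be the union of the $T$-paths from $\rho$ to $Z\cup V(E^*)$. Let $M$ consist of $\rho$, $Z$, $V(E^*)$, the vertices with at least two children in $T'$, and those children. Then $|M|=O(p+|E^*|)$ and $M\subseteq U\cup Z\cup\{\rho\}$. The set $M$ cuts $T'$ into ancestor-to-descendant paths, which we call *segments*.

Use $M$ as the set of variables. Give $z_i$ the list $\Lambda_i$, give $\rho$ the list $\{\rho\}$, and give every other variable the list $U$. Impose adjacency for each edge of $E^*$. For a segment from $x$ down to $y$, impose a parent constraint if it is a single edge, and an ancestor constraint otherwise. The identity map realizes this system.

Let $\psi$ be any realization, and consider a segment from $x$ down to $y$. The interior of the $T$-path from $\psi(x)$ to $\psi(y)$ lies in $U$. We claim that it avoids $\psi(m)$ for every $m\in M$. This is clear if $m$ is an ancestor of $x$ or a descendant of $y$, because $\psi$ preserves ancestry. Otherwise, $m$ and $y$ descend from distinct children of a branching vertex of $T'$. That vertex and both children lie in $M$, so $\psi$ maps the children to distinct siblings. Hence $\psi(m)$ and $\psi(y)$ are incomparable, which proves the claim.

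A path of $F-Z$ between vertices of $M$ is a union of segments. Therefore $\psi$ maps each walk of Lemma 8 to a walk in $G$ with interior in $U\setminus\psi(Z)$. It also preserves the edges of $G[Z]$, so $\psi(z)$ dominates $z$. ∎

### 3.3 From Placements to Schedules

**Theorem 10.** *CSMP on $K_h$-minor-free graphs can be solved in time $(h\ell)^{O(\ell\min\{\ell,\,h^2\log h\})}n^{O(1)}$. For fixed $h$, and in particular for planar graphs, this is $2^{O(\ell\log\ell)}n^{O(1)}$.*

*Proof.* Accept if no robot is misplaced, and reject if more than $\ell$ are. Let $U$ be the set of initially free vertices. Partition $V(G)$ into classes as follows. Each terminal of a misplaced robot forms its own class. The remaining vertices form three classes: free vertices, vertices holding a robot at its destination, and vertices holding a robot without a destination.

For each $p\le2\ell$ and each choice of $p$ classes as lists, apply Lemma 9. For each placement returned, try all sequences of at most $\ell$ ordered pairs of its entries as the starts and ends of moves. Test each sequence by simulation in $G$, and accept if one is a solution. The enumeration adds a factor $(2\ell)^{O(\ell)}$, and acceptance is always correct.

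Suppose that a solution exists, and let $z=(z_1,\dots,z_p)$ list its stops. These include all terminals of misplaced robots. The algorithm finds a placement $z'$ that dominates $z$, with $z'_i$ in the class of $z_i$. Match the robot starting at $z_i$, if there is one, with the robot starting at $z'_i$. We replay the solution on $z'$, keeping matched robots on entries with equal indices.

Consider the path of a move. Its vertices outside $z$ lie in $U$, because robots starting outside $z$ never move. The path therefore splits into linked pairs of entries, and every entry on it except the first is currently unoccupied. The corresponding entries of $z'$ are linked and have the same occupancy. The interiors of their links are free at all times, so the move can be replayed.

At the end, every misplaced robot is at its destination, since its terminals form singleton classes. Any other robot that has a destination either never moves, or is matched with a robot that returns to its start. ∎

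For every $\ell$, we have $h(n)^{O(\ell^2)}\le n$ for large $n$ whenever $h(n)=n^{o(1)}$. Thus CSMP is FPT in $\ell$ on any class whose $n$-vertex members exclude $K_{h(n)}$ for such a function. As usual, we assume here that $h(n)$ is computable in time $n^{O(1)}$ and that the convergence is effective.

## 4 An FPT Algorithm for Disk Sliding Parameterized by the Makespan

A solution changes the available space only near its stops. We enclose the stops in disjoint boxes of side $O(\ell)$. Each box meets $O(\ell^2)$ disks, so its possible behaviors can be computed by Proposition 2. Outside the boxes, the available space is fixed and is described by a planar graph, to which we apply Lemma 9.

### 4.1 Discretizing the Available Space

**Lemma 11.** *In polynomial time, we can compute an equivalent instance with the same $\ell$ and a square of side $O(k\ell)$ containing its terminals, such that if a solution exists, then some solution has all its stops in the square.*

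*Proof.* Put $\omega=6\ell+12$. Let $a<x<b$ be a slab of width at least $\omega$ containing no terminal, and fix a solution. At most $\ell$ stops are not terminals. Hence one of the lines $x=a+3j$, $j\in[\ell+1]$, is at distance greater than 1 from all stops and terminals. So is one of the lines $x=b-3j$. Let $\Sigma$ be the closed strip between these two lines.

If move $j$ ends in $\Sigma$, let it end at $((a+b)/2,3j)$ instead. The new points are at distance at least 3 from each other and from $\partial\Sigma$. During every move, the part of $\Sigma$ available to the moving center is now connected and contains $\partial\Sigma$. No point outside $\Sigma$ has become unavailable. We can therefore reroute each curve between its first and last points in $\Sigma$.

The same rerouting works after everything to the right of $\Sigma$ is shifted horizontally, provided that the slab keeps width at least $\omega$. Thus the answer does not depend on this width. Shrink all such slabs, vertical and horizontal, to width $\omega$, and translate the terminals into $[0,2k\omega]^2$.

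Finally, apply the argument with a single line to each of the four half-planes outside this square. It transfers the stops beyond that line to points spaced 3 apart at distance $\omega$ from the square. All stops then lie in $[-\omega,(2k+1)\omega]^2$. ∎

Let $\Omega$ be a square with integer corners that contains this square with margin 3. Form the arrangement of the unit grid on $\Omega$ and the circles of radius 1 around the starting centers. Subdivide each of its edges twice. The result is a simple planar graph $G$, computable in polynomial time. A *box* is a closed rectangle in $\Omega$ with integer corners and side lengths in $[8\ell]$.

**Lemma 12.**

- *(a) The vertices in a box induce a connected subgraph of $G$ with $O(\ell^2)$ vertices.*
- *(b) Let $\Psi$ be a closed union of vertices, edges and faces of the arrangement. Two vertices of $G$ are joined by a curve in $\Psi$ if and only if they are joined by a path of $G$ with all its vertices in $\Psi$.*

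*Proof.* The centers are at pairwise distance at least 1, so each grid cell meets $O(1)$ circles. No circle fits inside a cell, so the part of $G$ in a closed cell is connected. This proves (a). It also shows that $G$ is connected, and hence that every face has a connected boundary.

A curve in $\Psi$ can therefore be rerouted along the boundaries of the faces it visits. Conversely, each edge of $G$ has an end in the relative interior of an arrangement edge. It thus lies in $\Psi$ whenever its ends do. ∎

Let $\Phi$ be the set of points at distance at least 1 from all starting centers, and put $U=V(G)\cap\Phi$. The *ports* of a box are the vertices of $U$ on its boundary. A point of a box is *deep* if its distance from the boundary exceeds 1.

Greedily color $G$ with $O(\ell^2)$ colors so that two vertices get different colors whenever they lie in a common box or have a common neighbor. The *kind* of a box records its side lengths and its induced subgraph, with vertices named by their colors. It also records which vertices are ports and which is the lower-left corner. There are $2^{\ell^{O(1)}}$ kinds.

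### 4.2 Assembling a Solution from Boxes

Call a point *special* if it is a terminal of a misplaced disk or, in the unlabeled variant, if it belongs to exactly one of the sets of starts and destinations. Every special point must be a stop. We accept if there are no special points and reject if there are more than $2\ell$.

An *outline* specifies the following data.

1. At most $\ell$ moves, at most $\ell$ formal *active disks*, and the active disk making each move. This defines at most $2\ell$ *formal stops*: the initial position of each active disk and the end of each move.
2. For each special point, formal stops required to lie there. In the labeled variant, each misplaced disk is identified with an active disk, whose first and last stops must be its terminals. In the unlabeled variant, one formal stop is chosen per special point.
3. At most $2\ell$ *formal boxes*, a kind for each, and an assignment of the formal stops to them.
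4. For each formal box and each move, a partition of the set consisting of the ports of the box and the ends of the move assigned to it.

There are $2^{\ell^{O(1)}}$ outlines. A box $B$ *implements* a formal box if it has the specified kind and the assigned stops can be placed deep in $B$ so that the following conditions hold.

- **(I1)** The initial stops are distinct starting centers, and item 2 is respected.
- **(I2)** In the labeled variant, if an active disk starts in $B$ at its own destination, then its last stop is assigned to $B$ and equals its first. In the unlabeled variant, the final centers in $B$ are exactly the destinations in $B$.
- **(I3)** For each move, any two elements of a class of its partition are joined by a curve in $B$ that stays at distance at least 1 from the centers at rest during that move. The curve consists of at most $c\ell^2$ line segments and arcs of unit circles shorter than a semicircle. Here $c$ is a sufficiently large constant.

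These conditions are local to $B$. The centers they refer to are the starting centers not selected in (I1), together with the current stops of active disks that are assigned to $B$.

For each outline, we set up a placement problem in $(G,U)$. There is one entry for each formal box and each vertex of its kind, and its list consists of the vertices of that color. The list of the corner entry is further restricted to lower-left corners of boxes that implement the formal box. A placement is *good* if:

- entries adjacent in a kind are adjacent in $G$; and
- the two ends of each move are connected by a chain in which consecutive elements either share a class of a partition for that move, or are linked ports.

**Lemma 13.** *The instance has a solution if and only if some outline has a good placement.*

*Proof.* Take a solution as in Lemma 11. Put each stop deep in a $4\times4$ box. While two boxes intersect, replace them by their bounding rectangle. The sums of the widths and of the heights do not increase. We thus obtain at most $2\ell$ disjoint boxes $B_i$, with every stop deep in one of them.

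Let $\Psi$ be $\Phi$ minus the interiors of these boxes, and let $\Phi_j$ be the space available during move $j$. Because the stops are deep,
$$\Phi_j=\Psi\cup\bigcup_i(\Phi_j\cap B_i).\tag{1}$$
Read off an outline from the solution, with partitions given by the components of $\Phi_j\cap B_i$. Conditions (I1) and (I2) hold. For (I3), apply Lemma 12 to the arrangement defined by the centers at rest during move $j$. An end of the move reaches a vertex of that arrangement by at most one segment and part of an edge.

The vertices in the boxes form a placement with the required adjacencies. The sets on the right of (1) are closed and have finitely many components. If a component of $\Psi$ meets a component of $\Phi_j\cap B_i$, they meet in $\partial B_i\cap\Phi$ and hence share a port. By Lemma 12(b), two ports in one component of $\Psi$ are joined by a path in $\Psi$, and this path splits into linked pairs of ports. Thus the ends of each move are connected by a chain, and the placement is good.

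Conversely, take a good placement. Each corner entry determines an implementing box $B_i$. Its kind is connected, and the neighbors of any vertex have distinct colors. By induction from the corner, the entries of this formal box are exactly the vertices in $B_i$. The boxes are disjoint, since intersecting boxes share a grid point.

Place the stops as the implementations prescribe. They are deep, so the stops in one box affect neither another box nor $\Psi$, and (1) holds again. Linked ports are joined by a curve in $\Psi$, by Lemma 12(b). Together with (I3), each chain gives a valid curve for its move.

In the labeled variant, (I1) and (I2) put every disk that has a destination on it. In the unlabeled variant, (I2) gives the correct final centers inside the boxes. Outside the boxes there are no special points, so the starts and destinations there already agree. ∎

**Theorem 14.** *Labeled and unlabeled Disk Sliding can be decided in time $2^{\ell^{O(1)}}|I|^{O(1)}$.*

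*Proof.* For each outline, we test every box against each formal box. Only $O(\ell^2)$ starting centers lie within distance 1 of a box. In the unlabeled variant the same holds for the destinations, since we may reject if two of them are at distance less than 1.

Enumerate the choices of starting centers in (I1). The remaining conditions form an $\exists\forall$ sentence with $\ell^{O(1)}$ symbols and bounded degree. Its existential variables describe the stops, the ports, and the pieces of the curves. Its universal variables range over the points of these pieces. Ports can be specified by equations of bounded degree, since we may subdivide straight edges into equal parts. Proposition 2 decides this sentence within the claimed time.

Now apply Lemma 9 with $h=5$ and $p=O(\ell^3)$. A placement that dominates a good placement is good. By Lemma 13, it suffices to check whether some returned placement is good. ∎

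## 5 Lower Bounds for the Parameterization by the Makespan

In all instances of this section, every robot has a destination. We begin with a simple bound on the exponent in Theorem 10.

**Observation 15.** *Under ETH, CSMP cannot be solved in time $2^{o(\ell)}n^{O(1)}$, even on trees.*

*Proof.* Under ETH, Vertex Cover on a graph $D$ has no $2^{o(|V(D)|+|E(D)|)}$-time algorithm [6]. Let $\kappa\le|V(D)|$ be the desired cover size, and replace each edge by two opposite arcs. Build a tree whose root has children $s_v,t_v,g_v$ for every $v\in V(D)$. For each arc $a=(u,v)$, attach a leaf $s_a$ to $s_u$ and a leaf $t_a$ to $t_v$. Each vertex or arc $x$ has a robot going from $s_x$ to $t_x$. Put $\ell=|V(D)|+2|E(D)|+\kappa$.

Given a vertex cover $C$, first move each robot $v\in C$ to $g_v$. Then deliver, in this order, the arcs with tail in $C$, the vertices outside $C$, the remaining arcs, and the vertices in $C$.

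Conversely, in a solution at most $\kappa$ robots move more than once. For an edge $uv$, the robots $u$, $(u,v)$, $v$ and $(v,u)$ cannot all move only once, since each would have to precede the next in this cyclic order. Taking the robots that move more than once, and replacing arcs by their tails, gives a vertex cover. ∎

### 5.1 Graphs with Large Clique Minors

The next reduction must work in every subdivision of the constructed graph, so it cannot rely on a shortage of parking space. Instead, it poses a sorting task that needs many independent cycles. Opening an edge costs moves, and a clique provides the most independent cycles for its number of edges.

Let $(D,\kappa)$ be an instance of Clique with $\kappa\ge3$. By adding a vertex and increasing $\kappa$, we may assume that some vertex $v_0$ is adjacent to all others. Put
$$e=\binom\kappa2,\qquad r=\binom{\kappa-1}2=e-\kappa+1,\qquad N=6e+3.$$
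A *$D$-network* is any graph of the following form.

- Each $v\in V(D)$ has its own path $A_v$, called an *aisle*.
- Each $uv\in E(D)$ has a *lane*: a path with at least $N+2$ new internal vertices that joins internal vertices of $A_u$ and $A_v$. All ends of lanes are distinct.
- The first $2e$ vertices of $A_{v_0}$ form the *garage*. Its last $rN$ vertices $d_1,\dots,d_{rN}$ form the *depot*, with $d_{rN}$ a leaf. All ends of lanes on $A_{v_0}$ lie strictly between the garage and the depot.

A $D$-network is subcubic, one can be built in polynomial time, and every subdivision of a $D$-network is a $D$-network.

Put a *guard* on the first and on the last internal vertex of every lane, with destination equal to its start. Fill the depot with robots, divided into $r$ consecutive *groups* that must each be reversed. That is, for $g\in[r]$ and $i\in[N]$, the robot on $d_{(g-1)N+i}$ has destination $d_{gN+1-i}$. Put $\ell=2rN+4e$.

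**Lemma 16.** *On any $D$-network, this instance has a solution if and only if $D$ has a clique of size $\kappa$.*

*Proof.* Suppose that there is such a clique. We may assume that it contains $v_0$. Move the $2e$ guards of its lanes into the garage, starting with the lanes at $v_0$.

The clique has $r$ lanes not incident to $A_{v_0}$. For $g=1,\dots,r$, move group $g$ into the $g$-th of them through one end. Then, for $g=r,\dots,1$, let group $g$ leave through the other end and go to its destinations. The robots leave in the order in which they entered, which reverses the group in the depot. Finally, undo the moves of the guards. This takes $2rN+4e$ moves.

For the converse, fix a solution. If a robot never stops outside the depot, then the set of robots deeper in the depot than it never changes. This is impossible, because its group is reversed. So every depot robot stops outside the depot and moves at least twice. It follows that at most $2e$ guards move and that at most $4e$ depot robots move more than twice.

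Call a depot robot *regular* if it moves exactly twice, once to leave the depot and once to return. Regular robots leave in order of increasing starting depth and return in order of decreasing destination depth. Moreover, all of them leave before any returns. Otherwise, the returning robot would either have to pass a waiting robot or would block its exit forever.

Delete the starting vertices of the guards that never move, and let $K$ be the component containing the depot. It has at most $2e$ vertices of degree 3. Let $X_g$ be the set of vertices on which the regular robots of group $g$ wait between their moves. Then $|X_g|\ge N-4e=2e+3$. Put
$$K_g=K-(X_1\cup\dots\cup X_{g-1}).$$
The regular robots of earlier groups leave before those of group $g$ and return after them. Hence the regular robots of group $g$ move within $K_g$.

We claim that some vertex of $X_g$ lies on a cycle of $K_g$. Consider two regular robots of group $g$. The one that leaves second does so while the first is parked, and the first returns while the second is parked. Thus no vertex of $X_g$ separates another from $d_1$ in $K_g$.

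Take a spanning tree of the component of $d_1$ in $K_g$, rooted at $d_1$. If the vertices of $X_g$ were pairwise incomparable, this tree would have at least $2e+3$ leaves. It would then have at least $2e+1$ vertices of degree 3, which is impossible. So some $x\in X_g$ is a proper ancestor of some $x'\in X_g$. There is also a $d_1$–$x'$ path avoiding $x$, so $x$ lies on a cycle. This proves the claim.

The *cycle rank* of a graph is $|E|-|V|$ plus the number of components. Deleting a vertex never increases it, and deleting a vertex on a cycle decreases it. By the claim, $K$ has cycle rank at least $r$.

Now remove the dead-end parts of lanes from $K$, contract each aisle, and replace each remaining lane by an edge. We obtain a connected subgraph $D'$ of $D$ with the same cycle rank. Both guards of each remaining lane have moved, so $D'$ has at most $e$ edges. Consequently, $|V(D')|\le e-r+1=\kappa$. The only graph on at most $\kappa$ vertices with cycle rank at least $\binom{\kappa-1}2$ is $K_\kappa$. ∎

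**Theorem 17.** *CSMP parameterized by $\ell$ is W[1]-hard on subcubic graphs. It is also W[1]-hard on every subgraph-closed class $\mathcal C$ for which, given $t$, a graph in $\mathcal C$ and a $K_t$-minor model in it can be computed in time $t^{O(1)}$.*

*Proof.* The first statement follows from Lemma 16, since $\ell=O(\kappa^4)$.

For the second, build a $D$-network $G_0$ and compute a $K_t$-model with $t=|V(G_0)|$. For each edge of $G_0$, keep one edge between the corresponding branch sets. In each branch set, connect the at most three ends of kept edges by a minimal tree. The result is a subdivision of $G_0$ that belongs to $\mathcal C$, and Lemma 16 applies to it. ∎

For example, the $t\times t\times2$ grid has a $K_t$-model whose $i$-th branch set is row $i$ of one floor together with column $i$ of the other.

A class that is closed under topological minors and excludes no minor contains all subcubic graphs. Theorems 10 and 17 therefore give the following dichotomy.

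**Corollary 18.** *Let $\mathcal C$ be closed under topological minors. CSMP on $\mathcal C$ is FPT in $\ell$ if $\mathcal C$ excludes a minor, and it is W[1]-hard otherwise.*

### 5.2 Straight Moves on Grids

When every move must be horizontal or vertical, two routes can cross, while switching from one to the other costs a move. We use this to encode inequalities.

**Theorem 19.** *CSMP with only horizontal and vertical moves is W[1]-hard parameterized by $\ell$ on full rectangular grids.*

*Proof.* We reduce from Grid Tiling with $\le$, which is W[1]-hard in $\kappa$ [6]. The input consists of sets $S_{i,j}\subseteq[m]^2$ for $i,j\in[\kappa]$, where $\kappa\ge2$. We must choose $(a_{i,j},b_{i,j})\in S_{i,j}$ so that $a_{i,j}\le a_{i+1,j}$ and $b_{i,j}\le b_{i,j+1}$. Call these inequalities *tests* of type 1 and type 2, respectively.

*Corridors.* Put $\mu=3m^2$. Tile $(i,j)$ has origin $(8\mu i+4\mu j,\;4\mu(i-j))$ and occupies the region $[-\mu,8\mu]\times[-\mu,2\mu]$ relative to that origin. These regions are disjoint. Draw the following segments, called *corridors*, in coordinates relative to tile $(i,j)$ unless stated otherwise.

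- For each $(a,b)\in S_{i,j}$, draw a horizontal *track* at height $y=2mb+a$, from $x=-2a$ to $x=8\mu-2a+1$.
- For the test with tile $(i+1,j)$ and each $t\in[m]$, draw a vertical *connector* at $x=8\mu-2t$, from height $0$ to $5\mu$.
- For the test with tile $(i,j+1)$ and each $t\in[\mu]$, draw a vertical connector at $x=5\mu+t$, from height $t$ down to $-4\mu+t-m$.
- For each test of type $\theta$, draw a vertical *source* at $x=\theta$ in its first tile and a vertical *sink* at $x=6\mu+\theta$ in its second tile. Each runs from height $0$ to $\mu$ relative to its own tile.

A vertical corridor meets only the regions containing its ends. The vertical corridors meeting one region have distinct $x$-coordinates. Hence parallel corridors are disjoint.

Consider tracks $(a,b)$ and $(a',b')$ in the first and second tile of a test, at relative heights $y$ and $y'$. For type 1, connector $t$ meets both tracks exactly when $a\le t\le a'$. For type 2, it meets both exactly when $y\le t\le y'+m$, and such a $t$ exists exactly when $b\le b'$. Thus two tracks share a connector if and only if they satisfy the test.

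*Robots.* Put $N=2\kappa^2+1$ and $\ell=10\kappa(\kappa-1)N+2\kappa^2$. Scale the drawing by $\sigma=(\ell+1)^2$, and take a full grid containing it. Put a *wall* robot on every vertex outside the corridors. On each track, put a *gate* robot at the point with unscaled coordinate $x=4\mu$. Walls and gates start at their destinations.

For each of the $2\kappa(\kappa-1)$ tests, put $N$ *couriers* on the lowest $N$ vertices of its source. Their destinations are the lowest $N$ vertices of its sink, in reverse order.

*From a tiling to a solution.* Move the gate of each chosen track to the right end of the track, which lies on no vertical corridor. Deliver each courier in five moves, along its source, a chosen track, a connector, a chosen track, and its sink. Then return the gates. This takes $\ell$ moves.

*From a solution to a tiling.* A move of a courier contains at most $\ell$ vertices outside the corridors, since each must have been vacated by a wall. Successive corridor vertices in a row or column are either adjacent in one corridor or at distance at least $\sigma$. Consequently, a move either has length at most $\ell$, or it *follows* a single corridor: it uses an edge of the corridor, and both its ends are within distance $\ell$ of it.

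Two corridors followed successively by a courier are at distance at most $\ell^2+2\ell<\sigma$, so they are equal or they meet. Its start and destination are at distance at least $\sigma$ from all corridors other than its source and its sink, respectively. Hence it first follows its source and last follows its sink. No track meets both, so the courier needs at least five moves.

If a courier uses exactly five moves, then it follows its source, a track of the first tile, a connector, a track of the second tile, and its sink. In doing so, it passes the gate position of both tracks.

Beyond five moves per courier, the budget leaves $2\kappa^2<N$ moves. Every test therefore has a courier that makes exactly five moves, so some gate moves in every tile. Each moved gate costs at least two moves, so exactly one gate moves per tile. The tracks of these gates satisfy all tests. ∎

## 6 Conclusion

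For the parameter $\ell$, the complexity of sliding robots on subgraph-closed classes is governed by the order of their clique minors. The decomposition behind the algorithm also yields an exact fixed-parameter algorithm for disks in the plane. We leave the following questions open.

1. Can CSMP on planar graphs be solved in time $2^{O(\ell)}n^{O(1)}$?
2. Is the grid problem with straight moves FPT in $\ell$ when only one robot has a destination?
3. Does Theorem 14 extend to disks of arbitrary radii?

## References

1. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM*, 1994.
2. S. Bereg, A. Dumitrescu, J. Pach. Sliding disks in the plane. *Int. J. Comput. Geom. Appl.*, 2008.
3. H. Buffière, Y. Lin, J. Nešetřil, P. Ossona de Mendez, S. Siebertz. Characterizations of monadically dependent tree-ordered weakly sparse structures. arXiv:2601.16039, 2026.
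4. G. Călinescu, A. Dumitrescu, J. Pach. Reconfigurations in graphs and grids. *SIAM J. Discrete Math.*, 2008.
5. A. Cooper, S. Maaz, A. E. Mouawad, N. Nishimura. Parameterized complexity of reconfiguration of atoms. arXiv:2107.12267, 2021.
6. M. Cygan et al. *Parameterized Algorithms*. Springer, 2015.
7. A. Deligkas, E. Eiben, R. Ganian, I. Kanj, M. S. Ramanujan. Parameterized algorithms for coordinated motion planning: Minimizing energy. *ICALP*, 2024.
8. M. DeVos et al. Excluding any graph as a minor allows a low tree-width 2-coloring. *J. Combin. Theory Ser. B*, 2004.
9. J. Dreier, N. Mählmann, S. Toruńczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.
10. A. Dumitrescu, M. Jiang. On reconfiguration of disks in the plane and related problems. *Comput. Geom.*, 2013.
11. Z. Dvořák. Sublinear separators, fragility and subexponential expansion. *European J. Combin.*, 2016.
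12. Z. Dvořák. On weighted sublinear separators. *J. Graph Theory*, 2022.
13. E. Eiben, R. Ganian, I. Kanj, M. S. Ramanujan. A minor-testing approach for coordinated motion planning with sliding robots. *SoCG*, 2025. arXiv:2502.21175.
14. T. Geft. Hardness of multi-agent path finding on trees: A unified approach. arXiv:2606.06686, 2026.
15. I. Kanj, S. Parsa. On the parameterized complexity of motion planning for rectangular robots. *SoCG*, 2024.
16. E. Kosinas. Connectivity queries under vertex failures: Not optimal, but practical. *ESA*, 2023.
17. A. V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. *Combinatorica*, 1984.
18. N. Mählmann, P. Ossona de Mendez, N. Schirrmacher, S. Siebertz, G. Stamoulis, D. M. Thilikos, A. Vigny. A logic for minor-free graph classes: Model checking, dependence, and combinatorial reconfiguration. arXiv:2610.05263, 2026.
19. M. Pilipczuk, S. Siebertz. Polynomial bounds for centered colorings on proper minor-closed graph classes. *J. Combin. Theory Ser. B*, 2021.
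20. S. Plotkin, S. Rao, W. D. Smith. Shallow excluded minors and improved graph decompositions. *SODA*, 1994.
21. J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part I. *J. Symbolic Comput.*, 1992.
22. A. Thomason. An extremal function for contractions of graphs. *Math. Proc. Cambridge Philos. Soc.*, 1984.
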